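# A short proof of the thermodynamic limit for incommensurate bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hott, Watson and Luskin proved that the energy density of a deformed incommensurate bilayer has a thermodynamic limit. The limit exists for almost all layer shifts when the site energies are integrable, and it is reached at rate $O(1/N)$ for smooth data and Diophantine twists. We give a short, self-contained proof of both statements, including their pair-potential versions. It rests on one identity: all interlayer bonds of an atom are moiré translates of a single function. The proof also gives the rate for arbitrary shifts and sample shapes.

## 1. Introduction

**Known results.** Cazeaux, Luskin and Massatt [3] obtained the thermodynamic limit for continuous displacements and site energies, using the ergodic theorem of [2]. The strongest known result is due to Hott, Watson and Luskin [4]. It has two halves:

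- almost-everywhere convergence for rough displacements [4, §2.4];
- the error bound $C/(2N+1)$ for smooth displacements, zero shifts and Diophantine twists [4, §2.2].

Each half has a many-body version and a pair-potential version. The sequel [5] reuses the ergodic theorem of [4]. I know of no other proof.

**What is new.** Identity (6) below shows that, for every shift, the finite energy is already an average of one function on the moiré two-torus. For pair potentials, it also shows that this function is the periodization of one decaying function. This removes most of the existing proof:

| In [4] | Here |
|---|---|
| Three lemmas on disregistries and fractional parts | Identity (6) |
| A non-ergodic action on a four-torus, whose conditional expectation is computed by double Fourier series | Fix one parameter and use Fubini |
| The pointwise ergodic theorem for tempered Følner sequences [7], quoted | A one-paragraph covering argument, given in full |
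| Three lemmas on pair potentials, then a separate estimate for the rate | One pointwise bound, (10), for both the rough and the smooth case |

The whole proof is Section 3. It uses no lemma of [4] and quotes no ergodic theorem.

Section 4 contains two complements that the proof does not use. First, almost every angle is Diophantine for each exponent $\sigma>1$; the bound in [4] is $\sigma>1433/1248$ and relies on Huxley's estimate for the Gauss circle problem. Second, the pair-potential rate with six derivatives, proved in [4] for $\sigma<2$, holds exactly in the range $\sigma<3$.

**Credit.** The parameter $c$ below is the local disregistry of [3, Definition 2.4]. The function $\Phi_c$ is the limiting integrand of [4], where the finite energy is written as its average in the case of zero shifts. A stencil labelling like ours appears in [5]. Lemma 3 is classical. Its first part is the usual small-divisor estimate, which [4] derives from the Dirichlet kernel. Its second part is Wiener's covering argument [11], in the transference form of Calderón [1].

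## 2. The theorem

### Geometry

Let $A_1,A_2\in GL_2(\mathbb R)$ be such that $A_M=(A_1^{-1}-A_2^{-1})^{-1}$ exists. In [4],

$$A_1=q^{-1/2}\mathsf R_{-\theta/2}A,\qquad A_2=q^{1/2}\mathsf R_{\theta/2}A,\tag{1}$$

where $q>0$ and $\mathsf R_\theta$ is rotation by $\theta$. For $i\in\{1,2,M\}$ put $\mathcal R_i=A_i\mathbb Z^2$ and $\Gamma_i=A_i[0,1)^2$.

*Periodic* means $\mathcal R_M$-periodic, and $[f]$ is the mean of $f$ over $\Gamma_M$. For $m\in\mathbb Z^2$ put

$$G_m=2\pi A_M^{-\top}m,\qquad \chi_m(x)=e^{\mathrm iG_m\cdot x},\qquad \hat f(m)=[f\chi_{-m}].$$

Fix a layer $j\in\{1,2\}$, let $k=3-j$, and set

$$\delta(m)=\operatorname{dist}(A_j^\top A_k^{-\top}m,\mathbb Z^2).$$

We always assume that the layers are *incommensurate*: their dual lattices meet only at $0$. Equivalently, $\delta(m)>0$ for $m\ne0$. The *Diophantine condition*, with $K,\sigma>0$, is

$$\delta(m)\ge K|m|^{-2\sigma}\qquad(m\ne0).\tag{D}$$

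### Energies

Layer $i$ has a finite set $\mathcal A_i$ of sublattices, with offsets $\tau_i^\alpha\in\mathbb R^2\subset\mathbb R^3$ and periodic displacements $u_i(\cdot,\alpha):\mathbb R^2\to\mathbb R^3$. Put

$$Y_i(x,\alpha)=x+\tau_i^\alpha+u_i(x,\alpha).$$

Given a shift $\gamma_i\in\mathbb R^2$, the atoms sit at $Y_i(\gamma_i+R,\alpha)$ for $R\in\mathcal R_i$. The monolayer and interlayer site energies are

$$\Phi^{\rm mono}(x)=\frac1{|\Gamma_j|}\sum_{\alpha\in\mathcal A_j}V^{\rm mono}_\alpha\Big(\big(u_j(x+R,\beta)-u_j(x,\alpha)\big)_{R\in\mathcal R_j,\ \beta\in\mathcal A_j}\Big),$$

$$W(x,z)=\frac1{|\Gamma_j|}\sum_{\alpha\in\mathcal A_j}V^{\rm inter}_\alpha\Big(\big(Y_j(x,\alpha)-Y_k(z+R,\beta)\big)_{R\in\mathcal R_k,\ \beta\in\mathcal A_k}\Big).$$

Each $V_\alpha^{\rm inter}$ is *translation invariant*: it is unchanged when the index $R$ is shifted by an element of $\mathcal R_k$.

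For a finite nonempty $\Lambda\subset\mathbb Z^2$, the energy densities are

$$e_\Lambda^{\rm mono}=\frac1{|\Lambda|}\sum_{n\in\Lambda}\Phi^{\rm mono}(\gamma_j+A_jn),\qquad e_\Lambda^{\rm inter}=\frac1{|\Lambda|}\sum_{n\in\Lambda}W(\gamma_j+A_jn,\gamma_k).$$

The boundary fraction of $\Lambda$ is

$$\kappa(\Lambda)=\max_{a\in\{(1,0),(0,1)\}}\frac{|(\Lambda+a)\setminus\Lambda|}{|\Lambda|}.$$

For the squares $Q_N=\{-N,\dots,N\}^2$ used in [4], $\kappa(Q_N)=1/(2N+1)$.

The limits will be $e^\ell=[\Phi^\ell]$ for $\ell\in\{\rm mono,inter\}$, where

$$P=A_kA_j^{-1},\qquad c=\gamma_k-P\gamma_j,\qquad \Phi^{\rm inter}(x)=\Phi_c(x)=W(x,Px+c).$$

### Pair potentials

This is the case $V^{\rm inter}_\alpha\big((y_{R,\beta})\big)=\frac12\sum_{R,\beta}v_{\alpha\beta}(y_{R,\beta})$. Let $\Sigma$ be any closed horizontal slab containing all the vectors $Y_j(x,\alpha)-Y_k(z,\beta)$, such as the slab used in [4]. Write $\langle y\rangle=(1+|y|^2)^{1/2}$. For $r>1$ and an integer $p\ge0$, set

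$$U=1+\max_{\alpha,\beta}|\tau_j^\alpha-\tau_k^\beta|+\|u_1\|_{W^{p,\infty}}+\|u_2\|_{W^{p,\infty}},$$

$$\|v\|=\sum_{\alpha,\beta}\sum_{i=0}^p\big\|\langle\cdot\rangle^{2r}\nabla^iv_{\alpha\beta}\big\|_{L^\infty(\Sigma)}.$$

The energies involve point values, so representatives must be fixed. For $p=0$ the functions are Borel and the bounds hold everywhere. For $p\ge1$ we use the $C^{p-1,1}$ representatives.

**Theorem 1.**

**(a) Rough data.** If $\Phi^{\rm mono}\in L^1(\Gamma_M)$, then $e^{\rm mono}_{Q_N}\to e^{\rm mono}$ for almost every $\gamma_j$. If $W\in L^1_{\rm loc}(\mathbb R^4)$, then $e^{\rm inter}_{Q_N}\to e^{\rm inter}$ for almost every $(\gamma_1,\gamma_2)$.

**(b) Smooth data.** Assume (D), let $s>1$, and fix any shifts. Suppose that $\Phi^\ell$ is continuous and $H=\sup_m|G_m|^{2(\sigma+s)}|\hat\Phi^\ell(m)|<\infty$. Then, for every $\Lambda$,

$$|e^\ell_\Lambda-e^\ell|\le\frac{2\sqrt2}{K}\Big(\frac{\|A_M\|}{2\pi}\Big)^{2(\sigma+s)}\big(\zeta(2s)+2^{-s}\zeta(s)^2\big)\,H\,\kappa(\Lambda).\tag{2}$$

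**(c) Pair potentials.** Suppose that $U$ and $\|v\|$ are finite. Then $W$ is bounded and measurable, so the interlayer statement of (a) applies, and

$$e^{\rm inter}=\frac1{2|\Gamma_M|}\sum_{\alpha,\beta}\int_{\mathbb R^2}v_{\alpha\beta}\big(Y_j(A_j\xi+\gamma_j,\alpha)-Y_k(A_k\xi+\gamma_k,\beta)\big)\,d\xi.\tag{3}$$

If also (D) holds and $p>2\sigma+2$, then for all shifts and all $\Lambda$,

$$|e^{\rm inter}_\Lambda-e^{\rm inter}|\le CK^{-1}\|v\|\,U^{p+2r}\,\kappa(\Lambda),\qquad C=C(A_1,A_2,p,r,\sigma).\tag{4}$$

### Comparison with the statements in [4]

The rough theorem of [4] is (a), together with (c) for $p=0$. Its function $\Psi(x,y)$ equals $W(x,x-y)$ and is $\mathcal R_M\times\mathcal R_k$-periodic. Its hypothesis $\Psi\in L^1(\Gamma_M\times\Gamma_k)$ is therefore the same as ours. We do not need its further assumptions that every $\Phi_c$ is integrable, that the interlayer potentials are even, or that $\mathcal R_1\cap\mathcal R_2=\{0\}$.

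The smooth theorem of [4] is (b) and (c) with $\Lambda=Q_N$, zero shifts, $\sigma>1433/1248$ and $p=6$. Three conventions need comment.

- Continuity in (b) is implicit in [4], where the Fourier series is evaluated at lattice points.
- The Diophantine condition in [4] is written for $q^{\pm1}A^\top\mathsf R_{\pm\theta}A^{-\top}$. It is applied there to $A_j^\top A_k^{-\top}$, which is $q^{-1}A^\top\mathsf R_\theta A^{-\top}$ or $qA^\top\mathsf R_{-\theta}A^{-\top}$. We read the signs as including these two choices.
- For $p=6$, (4) requires $\sigma<2$. This restriction is in the proof and the explicit constant of [4], although the theorem statement there omits it. Proposition 5 settles all remaining $\sigma$.

## 3. Proof of Theorem 1

Write

$$S_\Lambda f(x)=\frac1{|\Lambda|}\sum_{n\in\Lambda}f(x+A_jn).$$

The function $\Phi^{\rm mono}$ is periodic because $u_j$ is, and $e_\Lambda^{\rm mono}=S_\Lambda\Phi^{\rm mono}(\gamma_j)$ by definition. We first put the interlayer energy in the same form.

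### 3.1. The bond identity

Let $D=I-P=\pm A_kA_M^{-1}$. This matrix maps $\mathcal R_M$ bijectively onto $\mathcal R_k$. Define the *bond function*

$$b_{\alpha\beta}(x)=Y_j(x,\alpha)-Y_k(Px+c,\beta).\tag{5}$$

Adding the same $T\in\mathcal R_M$ to the arguments of $Y_j$ and $Y_k$ leaves their difference unchanged. Doing this in $b_{\alpha\beta}(x-T)$ gives

$$\boxed{\,b_{\alpha\beta}(x-T)=Y_j(x,\alpha)-Y_k(Px+c+DT,\beta).\,}\tag{6}$$

As $T$ runs through $\mathcal R_M$, the right side runs through exactly the bonds that enter $\Phi_c(x)$.

**Lemma 2.** For all shifts, $\Phi_c$ is periodic and $e^{\rm inter}_\Lambda=S_\Lambda\Phi_c(\gamma_j)$.

*Proof.* By (6), the argument of $V_\alpha^{\rm inter}$ in $\Phi_c(x)$ is $\big(b_{\alpha\beta}(x-D^{-1}R)\big)_{R,\beta}$. Replacing $x$ by $x-T$ only shifts the index $R$ by $DT$, so $\Phi_c$ is periodic.

If $x=\gamma_j+A_jn$, then $Px+c=\gamma_k+A_kn$. Translation invariance then gives $\Phi_c(x)=W(x,\gamma_k)$. ∎

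### 3.2. Averages of a periodic function

**Lemma 3.** Let $f$ be periodic.

1. If $f$ is continuous, then
$$\sup_x|S_\Lambda f(x)-[f]|\le\frac{\kappa(\Lambda)}{\sqrt2}\sum_{m\ne0}\frac{|\hat f(m)|}{\delta(m)}.\tag{7}$$
2. If $f\in L^1(\Gamma_M)$, then $S_{Q_N}f\to[f]$ almost everywhere.

*Proof of 1.* Let $m\ne0$ and $t=A_j^\top A_k^{-\top}m$. Since $A_M^{-1}A_j=\pm(I-A_k^{-1}A_j)$, we have $\chi_m(A_ja)=e^{\mp2\pi\mathrm i\,t\cdot a}$ for $a\in\mathbb Z^2$. For one of the two coordinate vectors $a$, we have $\operatorname{dist}(t\cdot a,\mathbb Z)\ge\delta(m)/\sqrt2$, and hence $|\chi_m(A_ja)-1|\ge2\sqrt2\,\delta(m)$. On the other hand,

$$|\chi_m(A_ja)-1|\,|S_\Lambda\chi_m|=|S_{\Lambda+a}\chi_m-S_\Lambda\chi_m|\le2\kappa(\Lambda).$$

Thus $|S_\Lambda\chi_m|\le\kappa(\Lambda)/(\sqrt2\,\delta(m))$. We may assume that the sum in (7) is finite. Since $\delta\le1$, the Fourier series of $f$ then converges absolutely to $f$. Summing over $m$ proves (7).

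*Proof of 2.* Let $\mu$ be normalized area on $\Gamma_M$. We claim that, for periodic integrable $g\ge0$ and $\lambda>0$,

$$\mu\Big\{\sup_NS_{Q_N}g>\lambda\Big\}\le4[g]/\lambda.\tag{8}$$

Fix integers $L,B\ge1$ and a point $x$, and let $E=\{\max_{N\le L}S_{Q_N}g>\lambda\}$. Each $n\in Q_B$ with $x+A_jn\in E$ is the centre of a square $n+Q_N\subset Q_{B+L}$ on which $g(x+A_j\,\cdot)$ has mean greater than $\lambda$. Select a largest such square, discard all those that meet it, and repeat. The selected squares are disjoint, and their doubles $n+Q_{2N}$ contain all the centres. Since $|Q_{2N}|\le4|Q_N|$,

$$\sum_{n\in Q_B}\mathbf 1_E(x+A_jn)\le\frac4\lambda\sum_{n\in Q_{B+L}}g(x+A_jn).$$

Averaging in $x$ gives $|Q_B|\,\mu(E)\le4|Q_{B+L}|\,[g]/\lambda$. Letting $B\to\infty$ and then $L\to\infty$ proves (8).

Now choose a trigonometric polynomial $h$ with $[h]=[f]$ and $[\,|f-h|\,]<\varepsilon$. By (7), $S_{Q_N}h\to[f]$ everywhere. Applying (8) to $|f-h|$ gives

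$$\mu\Big\{\limsup_N|S_{Q_N}f-[f]|>\lambda\Big\}\le4\varepsilon/\lambda.$$

Let $\varepsilon\to0$ and then $\lambda\to0$. ∎

### 3.3. The three statements

**Proof of (a).** The monolayer statement is Lemma 3(2).

The linear map $(\gamma_j,c)\mapsto(\gamma_j,\gamma_k)=(\gamma_j,P\gamma_j+c)$ has determinant one. Hence $(x,c)\mapsto\Phi_c(x)$ is locally integrable, and $\Phi_c\in L^1(\Gamma_M)$ for almost every $c$. For each such $c$, Lemmas 2 and 3(2) give

$$e^{\rm inter}_{Q_N}=S_{Q_N}\Phi_c(\gamma_j)\longrightarrow[\Phi_c]\qquad\text{for almost every }\gamma_j.$$

The set of $(\gamma_j,c)$ where convergence fails is measurable, so it is null by Fubini. Its image in the variables $(\gamma_j,\gamma_k)$ is null as well.

**Proof of (b).** Since $|m|\le\|A_M\||G_m|/(2\pi)$, the hypotheses give

$$\frac{|\hat\Phi^\ell(m)|}{\delta(m)}\le\frac HK\Big(\frac{\|A_M\|}{2\pi}\Big)^{2(\sigma+s)}|m|^{-2s}.$$

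Using $|m|^2\ge2|m_1m_2|$ off the coordinate axes, we get $\sum_{m\ne0}|m|^{-2s}\le4\big(\zeta(2s)+2^{-s}\zeta(s)^2\big)$. Now (2) follows from Lemma 2 and (7).

**Proof of (c).** By (6), $\Phi_c$ is a periodization:

$$\Phi_c(x)=\sum_{T\in\mathcal R_M}w(x-T),\qquad w=\frac1{2|\Gamma_j|}\sum_{\alpha,\beta}v_{\alpha\beta}\circ b_{\alpha\beta}.\tag{9}$$

By (5), $b_{\alpha\beta}(x)$ lies in $\Sigma$ and differs from $Dx-c$ by at most $U-1$. Hence $\langle Dx-c\rangle\le U\langle b_{\alpha\beta}(x)\rangle$. The derivatives of $b_{\alpha\beta}$ of orders $1,\dots,p$ are bounded by $CU$. The chain rule therefore gives

$$|\nabla^iw(x)|\le C\|v\|\,U^{p+2r}\langle Dx-c\rangle^{-2r}\qquad(0\le i\le p).\tag{10}$$

For $i=p\ge1$, this is a bound on the local Lipschitz constant of $\nabla^{p-1}w$, which is a sum of products of Lipschitz functions. No $p$-th derivative of $v_{\alpha\beta}$ has to be restricted to a surface.

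Since $r>1$, the sum $\sum_{R\in\mathcal R_k}\langle y-R\rangle^{-2r}$ converges locally uniformly and is bounded in $y$. So (9) converges absolutely and locally uniformly, and

$$\|\Phi_c\|_{W^{p,\infty}}\le C\|v\|\,U^{p+2r}\qquad\text{uniformly in }c.\tag{11}$$

The three assertions of (c) follow.

- The function $W(x,z)=\Phi_{z-Px}(x)$ is bounded. It is measurable because it is a convergent series of Borel functions.
- Integrating (9) gives $[\Phi_c]=|\Gamma_M|^{-1}\int_{\mathbb R^2}w$. The substitution $x=A_j\xi+\gamma_j$ turns this into (3).
- If $p>2\sigma+2$, then $\Phi_c$ is continuous, and integration by parts gives $|\hat\Phi_c(m)|\le C|m|^{-p}\|\Phi_c\|_{W^{p,\infty}}$. Since $\sum_{m\ne0}|m|^{2\sigma-p}<\infty$, (4) follows from Lemma 2, (D), (7) and (11).

This completes the proof of Theorem 1. ∎

## 4. Two complements

### 4.1. Almost every angle is Diophantine

**Proposition 4.** Let $A\in GL_2(\mathbb R)$, $q>0$ and $\sigma>1$. For almost every $\theta$ there is $K>0$ such that

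$$\operatorname{dist}(qA^\top\mathsf R_\theta A^{-\top}m,\mathbb Z^2)\ge K|m|^{-2\sigma}\qquad(m\ne0).$$

Applying this to $q^{\pm1}$ and $\pm\theta$ covers all choices of sign.

*Proof.* Let $\mathcal L=A^{-\top}\mathbb Z^2$ and $y=qA^{-\top}m$. The distance in question is comparable to $\operatorname{dist}(\mathsf R_\theta y,\mathcal L)$.

The point $\mathsf R_\theta y$ moves on a circle of radius $|y|\ge q/\|A\|$. At most $C|y|$ points of $\mathcal L$ lie within distance $1$ of this circle, because their fundamental cells lie in an annulus of bounded width. For $\varepsilon\le1$, each such point is within $\varepsilon$ of $\mathsf R_\theta y$ for a set of angles of measure at most $2\pi\varepsilon/|y|$. Hence

$$\big|\{\theta\in[0,2\pi):\operatorname{dist}(\mathsf R_\theta y,\mathcal L)<\varepsilon\}\big|\le C\varepsilon.$$

Take $\varepsilon=K|m|^{-2\sigma}$ with $K\le1$ and sum over $m\ne0$. The exceptional angles have measure at most $CK\sum_{m\ne0}|m|^{-2\sigma}$, which tends to $0$ with $K$. ∎

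### 4.2. The exact range for pair potentials

**Proposition 5.**

1. Estimate (4) holds whenever $p>2\sigma$, with $C$ now also depending on $K$.
2. For $p=6$ and every $\sigma\ge3$, the rate $O(1/N)$ can fail. This happens within the geometry (1), with zero shifts and displacements and an even $C^6$ potential of finite horizontal range.

Part 1 uses Rüssmann's observation [8] that small divisors are well separated. See [10] for recent sharp estimates of this kind for a single toral rotation. Part 2 uses the Riesz product of Salem and Zygmund [9].

*Proof of 1.* Let $t_m$ be a shortest representative of $A_j^\top A_k^{-\top}m$ modulo $\mathbb Z^2$, so that $|t_m|=\delta(m)$. Let $\rho\ge1$. By (D) applied to differences, the points $t_m$ with $|m|\le\rho$, including $t_0=0$, are separated by $\eta=K(2\rho)^{-2\sigma}$.

For $m\ne0$, the discs of radius $\eta/2$ about these points are disjoint and lie in $\{\eta/2\le|y|\le2\}$. On the disc about $t_m$ we have $|y|\le2|t_m|$. Therefore

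$$\sum_{0<|m|\le\rho}\delta(m)^{-2}\le C\eta^{-2}\int_{\eta/2\le|y|\le2}\frac{dy}{|y|^2}\le C\rho^{4\sigma}\log(2\rho).$$

Summing over dyadic $\rho$ gives $\sum_{m\ne0}|m|^{-2p}\delta(m)^{-2}<\infty$ when $p>2\sigma$. By Cauchy–Schwarz and Parseval,

$$\sum_{m\ne0}\frac{|\hat\Phi_c(m)|}{\delta(m)}\le C\|\Phi_c\|_{W^{p,\infty}}.$$

Conclude by (7) and (11).

*Proof of 2.* Take $A=I$, $\theta=0$ and $j=2$. Let $q\in(0,1)$ be the number whose continued-fraction denominators are $d_0=1$, $d_1=4$ and $d_{i+1}=d_i^6+d_{i-1}$. Write $\|t\|_{\mathbb T}=\operatorname{dist}(t,\mathbb Z)$. The standard properties of convergents [6] are

$$\frac1{2d_{i+1}}<\|d_iq\|_{\mathbb T}<\frac1{d_{i+1}},\qquad \|nq\|_{\mathbb T}\ge\|d_iq\|_{\mathbb T}\quad(0<|n|<d_{i+1}).\tag{12}$$

Thus $\|nq\|_{\mathbb T}\ge1/(4n^6)$ for $n\ne0$. Since $|n/q-l|=|n-lq|/q$, the same bound holds for $1/q$ with another constant. So (D) holds for both layers and every $\sigma\ge3$.

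Take one atom per cell and $\tau=u=\gamma=0$. Let $X$ be the Banach space of even, $1$-periodic, real $C^6$ functions of mean zero. Fix an even $\psi\in C_c^\infty(\mathbb R^2)$ with $\sum_{R\in\mathcal R_1}\psi(\cdot-R)=1$. For $h\in X$ set

$$v(y)=2|\Gamma_2|\,h(q^{1/2}y_1)\,\psi(y_1,y_2).$$

Then $W(x,z)=h(q^{1/2}(x_1-z_1))$, so $e^{\rm inter}=0$ and

$$(2N+1)e^{\rm inter}_{Q_N}=L_Nh:=\sum_{|n|\le N}h(nq)=\sum_{m\ne0}\hat h(m)\Delta_N(m),\qquad \Delta_N(m)=\frac{\sin((2N+1)\pi mq)}{\sin(\pi mq)}.$$

By the uniform boundedness principle, it suffices to show that the norms of the functionals $L_N$ on $X$ are unbounded.

Fix $J\ge1$. Each sequence $\sin^2((2N+1)\pi d_iq)$ has Cesàro mean $1/2$ in $N$. So some $N$ satisfies $\sum_{i=1}^J|\sin((2N+1)\pi d_iq)|\ge J/3$. For this $N$, (12) gives

$$\sum_{i=1}^Jd_i^{-6}|\Delta_N(d_i)|\ge\frac J{3\pi}.\tag{13}$$

Let $\epsilon_i=\operatorname{sgn}\Delta_N(d_i)$, and define an even, $1$-periodic, complex function $h$ of mean zero by

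$$h^{(6)}(x)=\prod_{i=1}^J\big(1+\mathrm i\,\epsilon_iJ^{-1/2}\cos2\pi d_ix\big)-1.$$

The frequencies on the right are the distinct nonzero integers $m=\pm d_i+m'$, where $m'$ is a signed sum of a subset of $\{d_1,\dots,d_{i-1}\}$. In particular $|m'|\le d_i/2$. All coefficients have modulus at most $1$. The product has modulus at most $\sqrt e$, so $\|h\|_{C^6}$ is bounded independently of $J$.

By (13), the terms with $m'=0$ together contribute at least $(2\pi)^{-6}\sqrt J/(3\pi)$ in modulus to $L_Nh$. If $m'\ne0$, then (12) gives

$$\|mq\|_{\mathbb T}\ge\frac1{2d_i}-\frac1{d_{i+1}}\ge\frac1{4d_i},$$

so $|\Delta_N(m)|\le2d_i$. These terms contribute at most $\sum_{i\ge1}3^id_i^{-5}<\infty$. Taking the real or imaginary part of $h$ and letting $J\to\infty$ shows that the norms are unbounded. ∎

## References

1. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968), 349–353.
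2. E. Cancès, P. Cazeaux, M. Luskin, *Generalized Kubo formulas for the transport properties of incommensurate 2D atomic heterostructures*, J. Math. Phys. 58 (2017), 063502.
3. P. Cazeaux, M. Luskin, D. Massatt, *Energy minimization of two dimensional incommensurate heterostructures*, Arch. Ration. Mech. Anal. 235 (2020), 1289–1325; arXiv:1806.10395.
4. M. Hott, A. B. Watson, M. Luskin, *From incommensurate bilayer heterostructures to Allen–Cahn: an exact thermodynamic limit*, Arch. Ration. Mech. Anal. 248 (2024), article 103; arXiv:2305.18186. Our comparisons refer to the arXiv version.
5. M. Hott, A. B. Watson, M. Luskin, *Mathematical foundations of phonons in incommensurate materials*, arXiv:2409.06151.
6. A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
7. E. Lindenstrauss, *Pointwise theorems for amenable groups*, Invent. Math. 146 (2001), 259–295.
8. H. Rüssmann, *On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus*, Lecture Notes in Physics 38, Springer, 1975, 598–624.
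9. R. Salem, A. Zygmund, *On a theorem of Banach*, Proc. Nat. Acad. Sci. USA 33 (1947), 293–295.
10. S. N. T. Tu, J. Zhang, S. Zhu, *Convergence rate of Birkhoff average for toral quasi-periodic rotations and applications*, arXiv:2608.02489.
11. N. Wiener, *The ergodic theorem*, Duke Math. J. 5 (1939), 1–18.
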